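\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\fmf}{$F$-mul\-ti\-pli\-city free}
\newcommand{\des}{\operatorname{des}}
\newcommand{\stair}[6]{\begin{matrix}#1&#2&#3\\#4&#5\\#6\end{matrix}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[$F$-multiplicity free skew Schur functions]{A short proof of the classification of $F$-multiplicity free Schur and skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10, 06A07}
\keywords{antichain, descent set, multiplicity free, quasisymmetric function, skew Schur function, tableaux}

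\begin{abstract}
Bessenrodt and van Willigenburg determined the Schur and skew Schur functions whose coefficients in the fundamental quasisymmetric basis are all $0$ or $1$. In this paper we prove their theorem directly from the definition of a standard Young tableau, without the Littlewood--Richardson rule and without treating Schur functions first. We show that a skew diagram with three pairwise incomparable cells has two standard Young tableaux with the same descent set. Up to symmetry, the remaining diagrams are hooks, hooks without their corner, and diagrams with two rows, and one exchange of four letters settles the last of these.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Skew Schur functions expand positively in Gessel's fundamental quasisymmetric functions \cite{Gessel}, and the coefficients count standard Young tableaux according to their descent sets. As with any positive expansion, one may ask when no coefficient exceeds~$1$. For the Schur basis this was answered for products of Schur functions in \cite{Stembridge} and for skew Schur functions in \cite{Gutschwager, ThomasYong}. For the fundamental basis, where such functions are called \fmf, it was answered by Bessenrodt and van Willigenburg \cite[Theorems 3.3 and 3.4]{BvW}. Their classification has since been used to compare skew Schur functions \cite{McNamara}, and has prompted analogous work on quasisymmetric Schur functions \cite{Cheek} and key polynomials \cite{ChovW}.

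The proof in \cite{BvW}, which is the only earlier one that we know of, has two stages. The first classifies the \fmf\ Schur functions, with $s_{(3,3)}$ and $s_{(4,4)}$ checked by computation. The second uses the Littlewood--Richardson rule to show that the row lengths of an \fmf\ skew diagram form one of the partitions found in the first stage. It then examines seven families of skew diagrams, one for each type of row lengths.

In this paper we prove the full classification in one stage, using neither the Littlewood--Richardson rule nor the seven families. The main point is that three pairwise incomparable cells always force a repeated descent set. If the three cells are chosen as far to the northwest as possible, then the repetition takes place among at most six cells. Very few diagrams avoid this obstruction, and the only ones that need further work have two rows or two columns. A short argument also replaces the computations for $(3,3)$ and $(4,4)$.

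Some ingredients come from \cite{BvW}: the reduction by symmetry, the way a tableau of hook shape or shape $(n-2,2)$ is recovered from its descents, and two pairs of tableaux, of shapes $(3,2,1)$ and $(4,3)$, which are special cases of our constructions. We prove all of these here. There is also a close parallel with a theorem of Stanley \cite[Section 3]{StanleyFlag}: the linear extensions of a naturally labelled poset have distinct descent sets exactly when the poset has no three-element antichain and no induced disjoint union of two two-element chains. Descents of tableaux do not in general come from a natural labelling, so that theorem does not apply here, and we do not use it.

The paper is organized as follows. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:main} we prove the classification, Theorem~\ref{the:main}, and read off the case of Schur functions in Corollary~\ref{cor:schur}. Section~\ref{sec:further} raises two questions.

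\section{Background and preliminaries}\label{sec:background}

\subsection{Partitions and diagrams}
We identify a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with the set of cells $(i,j)$ such that $1\leq j\leq\lambda_i$, where rows $i$ are numbered from the top and columns $j$ from the left. Exponents denote repetition, and a partition $(n-k,1^k)$ is a \emph{hook}. For partitions $\mu\subset\lambda$, the \emph{skew diagram} $D=\lambda/\mu$ consists of the cells of $\lambda$ that are not in $\mu$. Throughout, $D$ has $n\geq1$ cells. Empty rows and columns have no effect on tableaux or their descents, so as usual we delete them.

We write $D^t$ for the transpose of $D$ and $D^\circ$ for its rotation by $180^\circ$. Two diagrams are \emph{equivalent} if they are related by a sequence of these operations. The diagram $D_1\oplus D_2$ consists of $D_1$ and a copy of $D_2$ lying entirely above it and to its right.

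For cells $x=(i,j)$ and $y=(i',j')$ we write $x\leq y$ if $i\leq i'$ and $j\leq j'$. Partitions are closed downwards in this order, and hence
\begin{equation}\label{eq:convex}
\text{if } x\leq y\leq z \text{ and } x,z\in D, \text{ then } y\in D.
\end{equation}
A \emph{$3$-antichain} of $D$ consists of three pairwise incomparable cells of $D$. We always list them as $z_1,z_2,z_3$ so that each is strictly below and strictly to the left of the one before.

\subsection{Tableaux and descents}
A \emph{standard Young tableau} (SYT, plural SYTx) of shape $D$ is a filling $T$ of its cells with $1,\ldots,n$, each used once, that increases along rows and down columns. By \eqref{eq:convex}, the entries then increase with respect to $\leq$. We call $i$ a \emph{descent} of $T$ if $i+1$ lies in a lower row than $i$, and write $\des(T)$ for the set of descents, a subset of $[n-1]=\{1,\ldots,n-1\}$.

\begin{example}
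Marking the cells of $\mu$ by dots,
$$\begin{matrix}\cdot&1&4\\2&3&6\\5\end{matrix}$$
is an SYT of shape $(3,3,1)/(1)$ with descent set $\{1,4\}$. The cells containing $4,3,5$ form a $3$-antichain.
\end{example}

\subsection{Quasisymmetric and symmetric functions}
The \emph{fundamental quasisymmetric functions} of degree $n$ are the linearly independent series
$$F_S=\sum_{\substack{i_1\leq\cdots\leq i_n\\ i_j<i_{j+1}\text{ for }j\in S}}x_{i_1}\cdots x_{i_n},\qquad S\subseteq[n-1].$$
As in \cite{BvW}, the expansion \cite[Theorem 7.19.7]{ECII} serves as the definition of a skew Schur function.

\begin{definition}
The \emph{skew Schur function} of $D$ is
$$s_D=\sum_T F_{\des(T)},$$
summed over all SYTx $T$ of shape $D$. It is a \emph{Schur function} if $D$ is a partition. We call $s_D$, and also $D$, \emph{\fmf} if no $F_S$ occurs twice in this sum, that is, if an SYT of shape $D$ is determined by its descent set.
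\end{definition}

\section{Multiplicity free Schur and skew Schur functions}\label{sec:main}

Our aim is to show that, up to equivalence, the \fmf\ diagrams are
\begin{equation}\label{eq:list}
(3,3),\qquad (4,4),\qquad (n-2,2),\qquad (n-k,1^k),\qquad (n-k)\oplus(1^k).
\end{equation}
We first check that we may pass between equivalent diagrams.

\begin{lemma}\label{lem:symmetry}
If $D$ is \fmf, then so are $D^\circ$ and $D^t$.
\end{lemma}

\begin{proof}
Rotating an SYT and replacing each entry $i$ by $n+1-i$ is a bijection onto the SYTx of shape $D^\circ$. It turns the descent set $S$ into $\{n-i\mid i\in S\}$.

In an SYT, $i+1$ is not weakly northwest of $i$. Nor is it strictly southeast of $i$, since \eqref{eq:convex} would then give an entry between $i$ and $i+1$. So $i+1$ lies in a lower row than $i$ or in a column further right, but not both. Transposing therefore turns $S$ into $[n-1]\setminus S$.
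\end{proof}

Next we show that the listed diagrams have the required property.

\begin{lemma}\label{lem:listed}
The diagrams in \eqref{eq:list} are \fmf.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symmetry} we may replace $(n-k)\oplus(1^k)$ by its rotation $(1^k)\oplus(n-k)$. In every case an SYT $T$ is then determined by the set $B$ of entries below its top row, and $|B|$ is known. We recover $B$ from $\des(T)$.

For $(n-k,1^k)$ and $(1^k)\oplus(n-k)$, the entries of $B$ lie in one column, so $i+1\in B$ if and only if $i\in\des(T)$. This gives $B\setminus\{1\}$, and $|B|$ tells us whether $1\in B$.

For a partition with two rows, split $B$ into \emph{runs}, meaning maximal sets of consecutive integers. The runs start precisely at the numbers $i+1$ with $i\in\des(T)$. A set of at most two integers is determined by its size and the starts of its runs, which settles $(n-2,2)$.

For $(3,3)$ and $(4,4)$ the last run ends at $n$, so it is known. The rest of $B$ has at most two elements, and so is known as well, unless the shape is $(4,4)$ and the last run is $\{8\}$. In that case the last column contains $7$ and $8$, and deleting it returns us to the shape $(3,3)$.
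\end{proof}

We now turn to the converse, which rests on the following obstruction.

\begin{lemma}\label{lem:antichain}
If $D$ has a $3$-antichain, then $D$ is not \fmf.
\end{lemma}

\begin{proof}
Choose a $3$-antichain $z_1,z_2,z_3$ for which the sum of all six coordinates is least, and let
$$I=\{x\in D\mid x\leq z_k\text{ for some }k\}.$$
We claim that $I$ lies within the three rows and the three columns of $z_1,z_2,z_3$.

Given $x\in I$, take the least $k$ with $x\leq z_k$, and let $z$ be the cell in the row of $x$ and the column of $z_k$. Then $z\in D$ by \eqref{eq:convex}. If $k>1$, then $x$ is to the left of $z_{k-1}$ and $x\not\leq z_{k-1}$, so $x$ and $z$ are strictly below $z_{k-1}$. Hence moving $z_k$ up to $z$ leaves a $3$-antichain, and minimality gives $z=z_k$. Thus $x$ is in the row of $z_k$. The same argument in $D^t$ proves the claim for columns.

Number these rows and columns $1,2,3$, so that $z_1,z_2,z_3$ become $(1,3),(2,2),(3,1)$. By \eqref{eq:convex}, $I$ becomes $(3,2,1)/\kappa$ for one of the five partitions $\kappa\subseteq(2,1)$. Each of these shapes has two SYTx $T_1,T_2$ with the same descent set, whose largest entries lie in $z_1$ and $z_2$ respectively:
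$$
\begin{array}{c|c|c|c|c|c}
\kappa&\emptyset&(1)&(2)&(2,1)&(1,1)\\ \hline
T_1&\stair{1}{2}{6}{3}{4}{5}&\stair{\cdot}{1}{5}{2}{3}{4}&\stair{\cdot}{\cdot}{4}{1}{2}{3}&\stair{\cdot}{\cdot}{3}{\cdot}{1}{2}&\stair{\cdot}{2}{4}{\cdot}{3}{1}\\ \hline
T_2&\stair{1}{2}{4}{3}{6}{5}&\stair{\cdot}{1}{3}{2}{5}{4}&\stair{\cdot}{\cdot}{2}{1}{4}{3}&\stair{\cdot}{\cdot}{1}{\cdot}{3}{2}&\stair{\cdot}{1}{2}{\cdot}{4}{3}\\ \hline
\des&\{2,4\}&\{1,3\}&\{2\}&\{1\}&\{2\}
\end{array}
$$

If $I=D$ we are done. Otherwise let $p=|I|$, and fill $D\setminus I$ with $p+1,\ldots,n$ so that rows and columns increase. The cell $y$ containing $p+1$ is not in $I$, so $y\not\leq z_2$. That is, $y$ is strictly below $z_2$ or strictly to its right. After transposing $D$, $I$ and this filling if necessary, as Lemma~\ref{lem:symmetry} allows, we may assume that $y$ is strictly below $z_2$. It is then also strictly below $z_1$.

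Now fill $I$ with $T_1$ or with $T_2$. Since $I$ is closed downwards in $D$, we obtain two distinct SYTx of shape $D$. Their descents less than $p$ agree by the table, both have the descent $p$, and their descents greater than $p$ agree by construction.
\end{proof}

The diagrams that escape this obstruction are easy to describe.

\begin{lemma}\label{lem:frame}
If $D$ has at least three rows, at least three columns and no $3$-antichain, then $D$ is equivalent to a hook or to some $(n-k)\oplus(1^k)$.
\end{lemma}

\begin{proof}
Let $D=\lambda/\mu$ have $\ell$ rows and $m$ columns. As none of them is empty, $D$ contains $(1,m)$ and $(\ell,1)$. It therefore contains no cell of the rectangle
$$R=\{(i,j)\mid 1<i<\ell,\ 1<j<m\}.$$
So each cell of $R$ is either inside $\mu$ or outside $\lambda$. Adjacent cells of $R$ are of the same kind, since otherwise their common row or column of $D$ would be empty. Hence all cells of $R$ are of the same kind. Rotation exchanges the two kinds, so we may assume that $(2,2)\notin\lambda$, which means that $\lambda$ is a hook. The second row and second column of $D$ are not empty, so $\mu$ is $\emptyset$ or $(1)$. In the latter case $D^\circ=(m-1)\oplus(1^{\ell-1})$.
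\end{proof}

We can now prove the classification.

\begin{theorem}[{\cite[Theorem 3.4]{BvW}}]\label{the:main}
For a skew diagram $D$ with $n$ cells, $s_D$ is \fmf\ if and only if one of $D$, $D^t$, $D^\circ$, $(D^\circ)^t$ is
\begin{enumerate}[(i)]
\item $(3,3)$, where $n=6$,
\item $(4,4)$, where $n=8$,
\item $(n-2,2)$, where $n\geq4$,
\item $(n-k,1^k)$, where $0\leq k<n$, or
\item $(n-k)\oplus(1^k)$, where $0<k<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
These diagrams are \fmf\ by Lemmas~\ref{lem:symmetry} and~\ref{lem:listed}. Let $D$ be equivalent to none of them. We must find two SYTx of shape $D$ with the same descent set.

If $D$ has at least three rows and at least three columns, then Lemmas~\ref{lem:frame} and~\ref{lem:antichain} provide them. A single row or column is a hook, so by Lemma~\ref{lem:symmetry} we may assume that $D$ has exactly two rows, of lengths $r\geq s$ from the top. Thus $D=(r+u,s)/(u)$ with $0\leq u\leq s$. Moreover $s\geq2$, since $s=1$ gives $(r,1)$ or $(1)\oplus(r)$.

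Encode an SYT by the word whose $i$th letter is the row containing $i$. A word with $r$ ones and $s$ twos encodes an SYT of shape $D$ exactly when, in every initial segment, the twos outnumber the ones by at most $u$. The descents are the positions of the ones that are immediately followed by a two.

\begin{description}
\item[Case $u\geq1$] Take the words
$$1122\,Y\quad\text{and}\quad 2121\,Y,\qquad\text{where } Y=1^{r-2}2^{s-2}.$$
\item[Case $u=0$] Here $D=(r,s)$. As (i)--(iii) are excluded, $s\geq3$, and either $r\geq5$ or $(r,s)=(4,3)$. Take the words
$$112\,1122\,Y\quad\text{and}\quad 112\,2121\,Y,\qquad\text{where } Y=1^{r-4}2^{s-3}.$$
\end{description}
In each case both words satisfy the condition on initial segments, because $r\geq s$. The parts preceding $Y$ have the same descents, namely $\{2\}$ in the first case and $\{2,5\}$ in the second. Finally, $Y$ is empty or begins with $1$, so no descent arises where it is attached. The two SYTx therefore have the same descent set.
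\end{proof}

\begin{corollary}[{\cite[Theorem 3.3]{BvW}}]\label{cor:schur}
A Schur function $s_\lambda$ is \fmf\ if and only if $\lambda$ or $\lambda^t$ appears in \textup{(i)--(iv)} of Theorem~\ref{the:main}.
\end{corollary}

\begin{proof}
No partition is equivalent to a diagram in (v). If the rotation of a partition is again a partition, then both are the same rectangle.
\end{proof}

\begin{example}
Let $D=(3,3,1)/(2)$. In the proof of Lemma~\ref{lem:antichain} we have $I=(3,2,1)/(2)$, and $y=(2,3)$ lies to the right of $z_2$. We therefore transpose, use the pair for $\kappa=(1,1)$, and transpose back. This gives
$$\begin{matrix}\cdot&\cdot&1\\2&3&5\\4\end{matrix}\qquad\text{and}\qquad\begin{matrix}\cdot&\cdot&3\\1&4&5\\2\end{matrix}\ ,$$
both with descent set $\{1,3\}$. This also repairs a small slip in the arXiv version of \cite{BvW}. For this diagram, the last case in the proof of Theorem~3.4 there names the composition $(1,2,1,1)$, that is, the descent set $\{1,3,4\}$. However, the middle row of $D$ forces two non-descents, so that set does not occur.
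\end{example}

\section{Further directions}\label{sec:further}

We end with two questions.

The later sections of \cite{BvW}, and the thesis \cite{Cheek}, give partial classifications of the \fmf\ quasisymmetric Schur functions, which we have not treated. Is there an obstruction for composition tableaux that plays the role of Lemma~\ref{lem:antichain}?

One could also look for a common generalization of Theorem~\ref{the:main} and Stanley's theorem \cite{StanleyFlag}: which labelled posets have linear extensions with pairwise distinct descent sets? Both results forbid three-element antichains, but the general answer does not. For instance, place $2$ below and $4$ above the antichain $\{1,3,5\}$. The six linear extensions have descent sets $\{1,4\}$, $\{1,3\}$, $\{2,4\}$, $\{3\}$, $\{2\}$ and $\{2,3\}$.

\end{document}
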